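# A hidden parity of two multimode Kerr resonators keeps their multi-photon transitions resonant beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two multimode resonators coupled by an arbitrary matrix, each with a Kerr nonlinearity that depends on its total number of quanta. For one mode per resonator, a symmetry of the perturbation series is known to make many multi-photon transitions resonant at the same detuning. We show that this effect exists for any number of modes, and that it comes from an explicit Hermitian operator commuting with the Hamiltonian at every coupling strength. We then prove that each level of the shallower of two unequal wells, in a macroscopic energy window, becomes a doublet shared equally between the wells. The errors are exponentially small in the number of quanta and do not depend on the number of modes. This holds at any subcritical coupling when the relative asymmetry of the wells is small, and at any asymmetry when the coupling is below a small fixed fraction of the critical scale.

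## Introduction

Nonlinear modes that exchange quanta are a basic element of superconducting circuits and bosonic Josephson junctions. When the detuning compensates the nonlinear frequency shift, many quanta can be transferred in one step [1, 2]. The amplitude of such a transition is very small. One would therefore expect the level shifts caused by the coupling to move each resonance by much more than its width.

The Kerr nonlinearity is an exception. In the driven Kerr oscillator, the shifts of two resonant levels agree in perturbation theory [3, 4] and in the WKB approximation [1]. This agreement is destroyed by higher nonlinearities [5], and it protects multi-photon Rabi oscillations from amplitude noise [6].

Nikitchuk, Anikin, Maslova and Gippius [7] established the same property for two coupled Kerr modes. They continued the model to non-integer numbers of quanta and found a similarity transformation which equates the perturbation series of the two levels. Their theorem concerns a system with one degree of freedom at a fixed number of quanta, and it gives no error bound at a finite coupling.

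Two other lines of work are related to ours. Conserved operators that appear at special values of a bias are known for the asymmetric Rabi model [8, 9] and for a single biaxial spin at its diabolical points [10]. In the $p+ip$ pairing model at integer inverse coupling, adding zero-energy pairs maps eigenstates to eigenstates [11]. A bath which preserves integrability [12] turns these degeneracies into avoided crossings, called Read–Green resonances [13].

In this work, we extend the theorem of Ref. [7] in three ways. We allow any number of modes with arbitrary couplings, so that the two resonant levels become two multiplets, in general of different sizes. We replace the symmetry of the series by an exact symmetry on the physical Hilbert space. Finally, we prove the resonance, with error bounds, for couplings proportional to the number of quanta.

The conserved operator combines two earlier ideas. Its binomial form was suggested by the transformation of Ref. [7], and its leading term is the zero-energy pair operator of Ref. [11].

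## I. Multi-photon transitions between two multimode resonators

Let the resonators have modes $a_1,\dots,a_M$ and $b_1,\dots,b_M$, with total occupations $\hat N_a$ and $\hat N_b$. In the rotating-wave approximation,

$$
\hat H=\omega_1\hat N_a+\omega_2\hat N_b+\frac{\alpha_1}{2}\hat N_a^2+\frac{\alpha_2}{2}\hat N_b^2+\sum_{i,j}\left(g_{ij}a_i^\dagger b_j+\text{h.c.}\right). \tag{1}
$$

The model of Ref. [7] is the case $M=1$. We assume that $\alpha_1+\alpha_2\neq0$ and that the matrix $g$ is invertible. A zero singular value would only leave uncoupled modes with conserved occupations.

Unitary changes of the modes inside each resonator make $g$ diagonal, with singular values $g_k$. We introduce the pseudo-spins

$$
S_k^+=a_k^\dagger b_k,\qquad S_k^-=b_k^\dagger a_k,\qquad S_k^z=\tfrac12(a_k^\dagger a_k-b_k^\dagger b_k),\qquad S_z=\sum_kS_k^z .
$$

The number of quanta $N_k=2s_k$ in each pair of modes is conserved. We fix these numbers and put $N=\sum_kN_k$. In units of $(\alpha_1+\alpha_2)/2$, and up to a constant, the Hamiltonian becomes

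$$
H=Z^2+X,\qquad Z=\hat N_a-\frac{\mu}{2}=S_z+\frac K2,\qquad X=\sum_k\lambda_k(S_k^++S_k^-), \tag{2}
$$

where

$$
\mu=\frac{2(\omega_2-\omega_1+\alpha_2N)}{\alpha_1+\alpha_2},\qquad K=N-\mu,\qquad \lambda_k=\frac{2g_k}{|\alpha_1+\alpha_2|}>0 .
$$

Exchanging the resonators reverses the sign of $K$, so we take $0\le K\le N$. Unless stated otherwise, $\mu=m$ is an integer.

For $N_k=1$, Eq. (2) describes qubits with an all-to-all Ising interaction in arbitrary transverse fields. Up to normalisation and a constant, it is then also the sum of the conserved charges of Refs. [12, 13], with $K$ equal to the inverse pairing constant.

The upper part of the spectrum is organised by the maxima of the classical energy, which we call wells. At $K=0$, the mean-field energy $-z^2+2\sum_ks_k\sqrt{z^2+\lambda_k^2}$ has two maxima exactly when

$$
A\equiv\sum_k s_k/\lambda_k>1. \tag{3}
$$

For $M=1$, this is the condition $g<g_{\rm crit}$ of Ref. [7] at $K=0$. The critical scale of the couplings is thus $\lambda_k\sim N$. For $K>0$, the well with negative $Z$ is the shallow one.

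Let $\lambda=\min_k\lambda_k$ and $c_k=\lambda/\lambda_k\le1$, and let $\rho$ be any upper bound on $\max_k\lambda_k/\lambda$. We define

$$
Y=\sum_kc_kS_k^+,\qquad W=\sum_kc_k^2S_k^z .
$$

We denote by $R$ the exchange $a_k\leftrightarrow b_k$ of all pairs, and by $\mathbf 1(\cdots)$ a spectral projector.

**Result 1 (exact symmetry).** *For all couplings, the operator*

$$
J=R\,(\lambda-Y)^K \tag{4}
$$

*is Hermitian, invertible and commutes with $H$.*

The sign of $J$ is therefore a conserved parity. At $K=0$ it is the ordinary exchange $R$.

For the second result, take $0\le n<m/2$. Let $\mathcal H_-$ and $\mathcal H_+$ be the multiplets with $N_a=n$ and $N_a=m-n$. They are degenerate at zero coupling and are connected by the transfer of $r=m-2n$ quanta. Let $h$ be their effective Hamiltonian, defined in Section III, with blocks $h_{\pm\pm}$ and $h_{\pm\mp}$.

**Result 2 (perturbation theory).** *Let $\lambda\to0$ at fixed $c_k$ and $N_k$. Then $h_{+-}=O(\lambda^r)$, and there is an isometry $V:\mathcal H_-\to\mathcal H_+$ such that*

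$$
h_{++}V=Vh_{--}+O(\lambda^{2r}). \tag{5}
$$

Each multiplet generally splits already in the second order. Nevertheless, every level of $\mathcal H_-$ keeps a partner in $\mathcal H_+$ up to an error $O(\lambda^{2r})$. For $M=1$ both blocks are numbers, and Eq. (5) gives the equality of the level shifts proved in Ref. [7].

To state the main result, let $\Theta$ be a projector on the shallow well. Let $E_1\ge E_2\ge\dots$ be the levels of this well in isolation, that is, the eigenvalues of $\Theta H\Theta$ on the range of $\Theta$.

We call the spectrum above $E_0$ *resonant with accuracy* $(\epsilon,\delta)$ if the span of the eigenstates with $E\ge E_0$ is an orthogonal sum of three $H$-invariant subspaces $\mathcal V_+$, $\mathcal V_-$, $\mathcal V_0$ such that

$$
\left|\langle\chi|\Theta|\chi\rangle-\tfrac12\right|\le\epsilon/2\quad\text{for every unit vector }\chi\text{ in }\mathcal V_+\text{ or in }\mathcal V_-, \tag{6}
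$$

$$
\|\Theta\chi\|\le2\epsilon\quad\text{for every unit vector }\chi\in\mathcal V_0, \tag{7}
$$

$$
|E_i^\pm-E_i|\le2\delta\quad\text{whenever }E_i\ge E_0+2\delta. \tag{8}
$$

Here $E_i^\pm$ is the $i$-th highest level of $H$ in $\mathcal V_\pm$. In words, each level of the shallow well becomes a doublet, and both states of the doublet occupy the two wells equally. All the other states lie in the deep well.

**Result 3 (resonance at finite coupling).**

**(a) Any subcritical coupling.** *Fix $\rho\ge1$ and $A_0>1$. There are positive constants $\kappa,\theta,N_0$, depending only on $\rho$ and $A_0$, with the following property. Let $A\ge A_0$, $K\le\kappa N$, $N\ge N_0$, and $\Theta=\mathbf 1(W+K/2<0)$. Then the spectrum above some $E_0\le E_1-\theta N^2$ is resonant with $\epsilon=\delta=e^{-\theta N}$.*

**(b) Any asymmetry.** *Let $0<\xi\le1$, $N\ge8$, $\Theta=\mathbf 1(Z<0)$, and*

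$$
\max_k\lambda_k\le\xi^2(2e^2\rho)^{-1/\xi}\,N. \tag{9}
$$

*Then the spectrum above $E_0=2\xi^2N^2$ is resonant with $\epsilon=2^{1-N/2}$ and $\delta=4N^2\,2^{-N}$.*

*In both cases, $J$ is positive on $\mathcal V_+$ and negative on $\mathcal V_-$.*

In case (b) we have $E_1\ge m^2/4$, so the window contains the top of the shallow well as soon as $\xi<m/(\sqrt8N)$. In both cases $\|X\|$ may be of order $N^2$, while the unperturbed level spacings are at most of order $N$. The bounds do not involve $M$, so they also hold when the number of states is exponential in $N$.

Result 3 excludes permanent trapping in the shallow well, provided that no level in $\mathcal V_+$ coincides exactly with a level in $\mathcal V_-$. The interference between these subspaces then averages to zero. By Eqs. (6) and (7), the long-time average of $\langle\Theta\rangle$ is at most $1/2+6\epsilon$ for every initial state in the window.

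## II. The proof of the exact symmetry

In this section we prove Result 1 and two further properties of $J$. We write $H_K=(S_z+K/2)^2+X$.

The weights in $Y$ are inversely proportional to the couplings, $c_k\lambda_k=\lambda$. As a result, the following commutators contain no trace of the inhomogeneity:

$$
[S_z,Y]=Y,\qquad [Y,X]=2\lambda S_z .
$$

They give $[Y^p,X]=\lambda\left[2pY^{p-1}S_z+p(p-1)Y^{p-1}\right]$. Hence, for any polynomial $f=f(Y)$,

$$
\begin{aligned}
S_zf&=fS_z+Yf',\\
S_z^2f&=fS_z^2+2Yf'S_z+Yf'+Y^2f'',\\
Xf&=fX-2\lambda f'S_z-\lambda Yf''.
\end{aligned}
$$

Collecting the terms, we obtain

$$
H_{-K}f-fH_K=-2v(Y)S_z-Yv'(Y),\qquad v=(\lambda-Y)f'+Kf. \tag{10}
$$

For $f=(\lambda-Y)^K$ we have $v=0$. Since $RH_{-K}R=H_K$, the operator $J=Rf(Y)$ commutes with $H_K$. It is Hermitian because $RYR=Y^\dagger$, and invertible because $Y$ is nilpotent. This proves Result 1.

**The operator $J$ takes every state out of the shallow well.** Let $\zeta=W+K/2$ in case (a) and $\zeta=Z$ in case (b). Then $\Theta=\mathbf 1(\zeta<0)$, and we put $\bar\Theta=1-\Theta$. Expand

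$$
J=\sum_{p=0}^K\binom Kp\lambda^pR(-Y)^{K-p}. \tag{11}
$$

The operator $Y$ raises $S_z$ by one and raises $W$ by at most one, while $R$ reverses both. The $p$-th term therefore acts on the eigenvalues as follows:

$$
Z:\ z\mapsto-z+p,\qquad W+\tfrac K2:\ z\mapsto[-z+p,\,-z+K]. \tag{12}
$$

In both cases,

$$
\Theta J\Theta=0. \tag{13}
$$

This is where the integer value of $K$ matters. For other values, the binomial series still solves Eq. (10), but it contains powers of $Y$ higher than $K$, which can return a state to the shallow well.

**The operator $J$ is not small on the shallow well.** We claim that

$$
\|J\phi\|\ge\sigma\|\phi\|\quad\text{for }\phi=\Theta\phi,\qquad
\sigma=\begin{cases}K!&\text{in case (a)},\\ \rho^{-N}K!&\text{in case (b)}.\end{cases} \tag{14}
$$

Consider case (a). Put $Q=\lambda-Y$, $\phi_i=Q^i\phi$ and $u_i=\|\phi_i\|^2$. We have $[Q^\dagger,Q]=-2W$, and $\phi_i$ is supported on $W\le-K/2+i$. Therefore

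$$
u_{i+1}=\|Q^\dagger\phi_i\|^2-2\langle\phi_i|W|\phi_i\rangle\ge\|Q^\dagger\phi_i\|^2+(K-2i)u_i .
$$

In particular, $u_1\ge Ku_0$. For $i\ge1$, the identity $\langle\phi_{i-1}|Q^\dagger|\phi_i\rangle=u_i$ and the Cauchy–Schwarz inequality give $\|Q^\dagger\phi_i\|^2\ge u_i^2/u_{i-1}$. This is the usual log-convexity argument for hyponormal operators. It follows that

$$
\frac{u_{i+1}}{u_i}\ge\sum_{l=0}^i(K-2l)=(i+1)(K-i).
$$

The product over $i=0,\dots,K-1$ gives $u_K\ge(K!)^2u_0$, as required.

In case (b), let $G=\prod_kc_k^{S_k^z}$. Then $Q=G\left(\lambda-\sum_kS_k^+\right)G^{-1}$. The operator $G$ commutes with $Z$, and $\|G\|\,\|G^{-1}\|=\prod_kc_k^{-N_k}\le\rho^N$. Applying the previous bound, with all $c_k$ replaced by one, to $G^{-1}\phi$ completes the proof of Eq. (14).

## III. High-order perturbation theory for the degenerate multiplets

Let $\Pi_0$ be the projector on $\mathcal H_-\oplus\mathcal H_+$. Let $\Pi$ be the spectral projector of $H$ which tends to $\Pi_0$ as $\lambda\to0$. The operator

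$$
\Omega=\Pi\,\Pi_0\,(\Pi_0\Pi\,\Pi_0)^{-1/2}
$$

is analytic near $\lambda=0$ and maps the range of $\Pi_0$ isometrically onto that of $\Pi$ [14]. We define

$$
h=\Omega^\dagger H\Omega,\qquad j=\Omega^\dagger J\Omega .
$$

These Hermitian matrices commute, because $J$ commutes with $H$ and $\Pi$.

The coefficient of $\lambda^p$ in $\Omega$ consists of $p$ factors $X/\lambda$ and of functions of $Z$. It therefore changes $Z$ by at most $p$. The multiplets have $Z=\mp r/2$, so $h_{+-}=O(\lambda^r)$.

By Eq. (12), the coefficient of $\lambda^p$ in $j$ maps $Z=z$ to values within a distance $p$ of $-z$. Hence $j_{++}$ and $j_{--}$ are also $O(\lambda^r)$. With $C=j_{+-}$, the off-diagonal block of the equation $[h,j]=0$ reads

$$
h_{++}C-Ch_{--}=j_{++}h_{+-}-h_{+-}j_{--}=O(\lambda^{2r}). \tag{15}
$$

The bound (14) does not depend on $\lambda$, so $C$ is injective at $\lambda=0$. Thus the spectrum of $C^\dagger C$ stays in a compact subset of $(0,\infty)$.

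Equation (15) and its adjoint give $[C^\dagger C,h_{--}]=O(\lambda^{2r})$. By the Cauchy integral formula, the same estimate holds for $(C^\dagger C)^{-1/2}$. The isometry $V=C(C^\dagger C)^{-1/2}$ then satisfies Eq. (5), which proves Result 2.

Consequently, the spectrum of $h_{--}$ is contained in that of $h_{++}$, with multiplicities, up to $O(\lambda^{2r})$. When $\mu$ departs from $m$, the two blocks acquire the relative shift $[r+O(\lambda)](\mu-m)$. Every level of $h_{--}$ therefore crosses its partner at

$$
\mu=m+O(\lambda^{2r}). \tag{16}
$$

As an illustration, take three pairs of modes with one quantum each, and let $K=1$, $n=0$. The multiplets have dimensions one and three. Label the states of $\mathcal H_+$ by the pair whose quantum is in the second resonator. To the second order,

$$
h_{--}=1+\sum_i\lambda_i^2,\qquad (h_{++})_{kl}=(h_{--}-2\lambda_k^2)\,\delta_{kl}+\tfrac23\lambda_k\lambda_l .
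$$

For any three couplings, the vector with components $1/\lambda_k$ is an eigenvector of $h_{++}$ with the eigenvalue $h_{--}$.

The exponent in Eq. (16) cannot be raised in general. For $M=1$, $N=2$, $m=1$, the state $N_a=2$ shifts the level $N_a=1$ by $-\lambda^2$. The crossing is then at $\mu=1-\lambda^2+O(\lambda^4)$. This example also shows that the estimate $O(g^{2r+1})$, stated without proof in Appendix C of Ref. [7], is too strong by one order.

## IV. Large numbers of quanta

We now prove Result 3 without expanding in the coupling. Let

$$
\tilde H=\Theta H\Theta+\bar\Theta H\bar\Theta,\qquad P=\mathbf 1(H\ge E_0),\qquad \tilde P=\mathbf 1(\tilde H\ge E_0).
$$

Here $\tilde H$ is the Hamiltonian of the disconnected wells. We first derive Eqs. (6)–(8) from the estimates

$$
\|\bar\Theta J\bar\Theta P\|\le\epsilon^2\sigma,\qquad \|(H-\tilde H)P\|\le\delta,\qquad\|(H-\tilde H)\tilde P\|\le\delta, \tag{17}
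$$

with $0<\epsilon\le1/6$. After that we verify these estimates in cases (a) and (b).

**The populations of the wells.** Divide the range of $P$ according to the eigenvalue of $J$:

$$
P_\pm=P\,\mathbf 1(\pm J>\epsilon\sigma),\qquad P_0=P\,\mathbf 1(|J|\le\epsilon\sigma).
$$

The ranges of these projectors are $\mathcal V_\pm$ and $\mathcal V_0$. They are invariant under $H$ by Result 1. Equation (13) is equivalent to

$$
J(\Theta-\tfrac12)+(\Theta-\tfrac12)J=-\bar\Theta J\bar\Theta. \tag{18}
$$

Let $T=P_+(\Theta-\frac12)P_+$. On $\mathcal V_+$ we have $J\ge\epsilon\sigma$ and $\|JT+TJ\|\le\epsilon^2\sigma$. Inequality (A1) of Appendix A gives $\|T\|\le\epsilon/2$. The same argument applies to $\mathcal V_-$, which proves Eq. (6).

For a unit vector $\chi\in\mathcal V_0$, Eq. (18) gives $J\Theta\chi=\bar\Theta J\chi-\bar\Theta J\bar\Theta\chi$. By Eq. (14),

$$
\sigma\|\Theta\chi\|\le\epsilon\sigma+\epsilon^2\sigma ,
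$$

which proves Eq. (7).

**The doublets.** For every $E\ge E_0$, Eqs. (17) and (A1) imply

$$
\|\mathbf 1(H<E-2\delta)\,\mathbf 1(\tilde H\ge E)\|\le\tfrac12,\qquad
\|\mathbf 1(\tilde H<E-2\delta)\,\mathbf 1(H\ge E)\|\le\tfrac12. \tag{19}
$$

Suppose that $E_i\ge E_0+2\delta$. Let $\phi$ be a unit vector in the span of the $i$ highest states of the isolated shallow well, and put $P'=\mathbf 1(H\ge E_i-2\delta)\le P$. Then $\|P'\phi\|^2\ge3/4$. On the other hand, $\phi=\Theta\phi$, so Eqs. (6) and (7) give

$$
\|P_-\phi\|^2+\|P_0\phi\|^2\le\frac{1+\epsilon}{2}+4\epsilon^2<\frac34 .
$$

Hence $P'P_+\phi\ne0$. The map $P'P_+$ is thus injective on a space of dimension $i$, and $E_i^+\ge E_i-2\delta$.

Conversely, let $\chi$ be a unit vector in the span of the $i$ highest eigenstates in $\mathcal V_+$. Its weight on $\tilde H<E_i^+-2\delta$ is at most $1/4$, whereas $\|\Theta\chi\|^2\ge(1-\epsilon)/2>1/4$. The map $\mathbf 1(\tilde H\ge E_i^+-2\delta)\,\Theta$ is therefore injective on this span, and $E_i\ge E_i^+-2\delta$.

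The argument for $\mathcal V_-$ is identical. This proves Eq. (8).

**Decay under the barrier.** To obtain Eq. (17), we use the following bound, proved in Appendix A. Let $B=\mathbf 1(|\zeta|\le w)$. Suppose that

$$
\|X\|\le\Lambda,\qquad BHB\le(E_0-\gamma)B,\qquad\gamma>0, \tag{20}
$$

and put $q=\Lambda/(\Lambda+\gamma)$. Then, for every $z\ge0$,

$$
\|\mathbf 1(|\zeta|\le z)P\|\le\frac{2q^{\,w-z}}{1-q}, \tag{21}
$$

and the same holds for $\tilde P$.

The operator $H-\tilde H$ has norm at most $\Lambda$ and acts only on the states with $|\zeta|\le1$. The last two estimates in Eq. (17) therefore hold for any

$$
\delta\ge\frac{2\Lambda q^{\,w-1}}{1-q}. \tag{22}
$$

Below we also use $\|X\|\le N\max_k\lambda_k$ and $\|Y\|\le N$.

**Case (a).** In Appendix B we show that Eq. (20) holds with

$$
w=\frac{\beta N}{8},\qquad\gamma=\frac{\beta N^2}{4},\qquad\Lambda=\frac{\rho N^2}{2},\qquad\beta=\frac{(A_0-1)^3}{4\rho^4A_0^2(A_0+1)} . \tag{23}
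$$

The corresponding threshold satisfies $E_0\le E_1-\beta N^2/4$ when $K\le w/2$ and $N$ is large. The number $q=2\rho/(2\rho+\beta)<1$ does not depend on $N$ or $M$, so the right-hand side of Eq. (22) is exponentially small.

By Eq. (12), the operator $\bar\Theta J\bar\Theta$ acts only on the states with $0\le\zeta\le K$. The condition $A>1$ implies $\lambda<N/2$, so $\|J\|\le(2N)^K$. For $K\le\kappa N$ and $\kappa\le1$, Eqs. (14) and (21) give

$$
\frac{\|\bar\Theta J\bar\Theta P\|}{\sigma}\le\frac{2q^{\,w}}{1-q}\,\frac{(2N/q)^K}{K!}\le\frac{2}{1-q}\left[q^{\beta/8}\left(\frac{2e}{\kappa q}\right)^{\kappa}\right]^N . \tag{24}
$$

In the last step we used $x^K/K!\le t^{-K}e^{tx}$ with $t=\kappa q/2$.

As $\kappa\to0$, the expression in square brackets tends to $q^{\beta/8}<1$. We fix $\kappa\le\beta/16$ for which it is less than one. Then Eq. (17) holds with $\epsilon=\delta=e^{-\theta N}$ for a small enough $\theta$ and all large $N$. This proves Result 3(a).

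**Case (b).** Take $w=\xi N$, $E_0=2w^2$ and $\Lambda=N\max_k\lambda_k$. Since $BHB\le(w^2+\Lambda)B$, Eq. (20) holds with $\gamma=w^2-\Lambda$. By Eq. (9),

$$
q=\frac{\Lambda}{w^2}\le\frac12,\qquad q^{\,w}\le(2e^2\rho)^{-N},\qquad\frac\lambda q\le N .
$$

By Eq. (12), the $p$-th term of Eq. (11) contributes to $\bar\Theta J\bar\Theta$ only on the states with $0\le Z\le p$. Applying Eq. (21) to each term, we find

$$
\frac{\|\bar\Theta J\bar\Theta P\|}{\sigma}\le\frac{4\rho^Nq^{\,w}}{K!}\sum_{p=0}^K\binom Kp\left(\frac\lambda q\right)^pN^{K-p}\le4\rho^Nq^{\,w}\frac{(2N)^K}{K!}\le4\cdot2^{-N}. \tag{25}
$$

The last step uses $(2N)^K/K!\le e^{2N}$. We may thus take $\epsilon=2^{1-N/2}$, which is less than $1/6$ for $N\ge8$. The right-hand side of Eq. (22) is at most $4w^2q^{\,w}\le4N^22^{-N}$. This proves Result 3(b).

## Conclusions

Simultaneous multi-photon resonances occur for two Kerr resonators with any number of modes and any coupling matrix. They follow from the conserved operator $J=R(\lambda-Y)^K$, which at integer $K$ maps the shallow well into the deep one. At weak coupling, this operator matches a whole split multiplet with a part of the other multiplet, with an error of twice the order of the transition. At couplings proportional to $N$, it makes the levels of the shallow well form doublets shared equally between the wells, with exponentially small errors.

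Result 3 does not cover a large asymmetry combined with a nearly critical coupling, although $J$ is conserved there too. We have not optimised the constants, and the one in Eq. (9) is numerically very small. We have also bounded the splittings only from above. Their values, which set the multi-photon Rabi frequencies of the multimode system, remain to be calculated.

## Appendix A: Decay of the states under the barrier

We use a standard bound for the Sylvester equation [15]. Let $F_2$ be Hermitian with $F_2\ge x$, and let $(F_1+F_1^\dagger)/2\le x-d$ with $d>0$. Every matrix $T$ satisfies

$$
T=\int_0^\infty e^{tF_1}(TF_2-F_1T)\,e^{-tF_2}\,dt,\qquad\text{and so}\qquad\|T\|\le\frac{\|TF_2-F_1T\|}{d}. \tag{A1}
$$

We combine it with an exponential weight, following the method of Ref. [16].

In the Fock basis, $Z$ and $\zeta$ are diagonal. The matrix $X$ has non-negative entries and changes $\zeta$ by at most one. Any matrix whose entries are bounded in modulus by those of $X$ has norm at most $\Lambda$.

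Put $L=q^{|\zeta|-w}B$, and regard $T=LP$ as a map from the range of $P$ to the range of $B$. Let $F_2$ be the restriction of $H$ to the range of $P$, and let $F_1=LHL^{-1}$ on the range of $B$. Then

$$
TF_2-F_1T=LX(1-B)P .
$$

Only the rows with $w-1<|\zeta|\le w$ contribute to the right-hand side. There $L\le1/q$, so its norm is at most $\Lambda/q$.

The Hermitian part of $F_1$ differs from $BHB$ only off the diagonal. Each entry of $X$ is multiplied by a factor between $1$ and $(q+q^{-1})/2$. The norm of the difference is therefore at most

$$
\Lambda\,\frac{(1-q)^2}{2q}=\frac{\gamma(1-q)}{2}\le\frac\gamma2 .
$$

By Eq. (20), we can use Eq. (A1) with $x=E_0$ and $d=\gamma/2$. This gives

$$
\|LP\|\le\frac{2\Lambda}{q\gamma}=\frac{2}{1-q},
$$

which implies Eq. (21) for $z\le w$. For $z>w$, Eq. (21) is trivial.

The matrix $\tilde H$ is obtained from $H$ by deleting some entries of $X$. It also satisfies Eq. (20), because $\Theta$ commutes with $B$. The same proof therefore applies to $\tilde P$.

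## Appendix B: The height of the barrier at subcritical coupling

Let $\mathcal E(t)$ be the largest eigenvalue of $tS_z^2+X$. This is a convex function of $t$, with $\mathcal E(0)=2\sum_ks_k\lambda_k$. We first bound $D=\mathcal E(1)-\mathcal E(0)$ from below.

For $z\ge0$, the inequality $S_z^2\ge2zS_z-z^2$ gives

$$
D\ge-z^2+2\sum_ks_k\left(\sqrt{z^2+\lambda_k^2}-\lambda_k\right)\ge z^2\left(\frac{A}{1+z/(2\lambda)}-1\right).
$$

Choose $z=(A-1)\lambda$. The definition of $A$ implies $\lambda\ge N/(2\rho A)$, so

$$
D\ge\lambda^2\frac{(A-1)^3}{A+1}\ge\frac{N^2}{4\rho^2}\,\frac{(A-1)^3}{A^2(A+1)}\ge\rho^2\beta N^2. \tag{B1}
$$

The last step holds because the function of $A$ is increasing for $A>1$.

Next we write $Z=U+\zeta$, where $U=\sum_k(1-c_k^2)S_k^z$. The coefficients of $U$ lie between $0$ and $\nu=1-\rho^{-2}$. Hence $U$ is a convex combination of the commuting operators $\nu\sum_k(\pm S_k^z)$. Its square is at most the same combination of their squares.

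Each choice of signs can be undone by exchanging some of the pairs $a_k\leftrightarrow b_k$, which leaves $X$ unchanged. Therefore

$$
U^2+X\le\mathcal E(\nu^2)\le\mathcal E(1)-(1-\nu^2)D\le\mathcal E(1)-\beta N^2. \tag{B2}
$$

Here we used convexity, Eq. (B1), and $1-\nu^2\ge\rho^{-2}$.

On the band $|\zeta|\le w=\beta N/8$, the bound $\|U\|\le N/2$ gives $Z^2\le U^2+2Nw$. It follows that $BHB\le\left[\mathcal E(1)-\tfrac34\beta N^2\right]B$. Also, $\|X\|\le\rho\lambda N\le\rho N^2/2$. This proves Eq. (20) with the parameters (23) and

$$
E_0=\mathcal E(1)-\beta N^2/2 .
$$

It remains to locate the top level $E_1$ of the shallow well. Let $\psi$ be a normalised top eigenvector of $H_0=S_z^2+X$, chosen to be an eigenvector of $R$. Equation (21) at $K=0$ shows that its weight on $|W|\le w/2$ is exponentially small.

Put $\phi=\mathbf 1(W<-w/4)\psi$. Since $R$ reverses $W$, we have $\|\phi\|^2=\tfrac12-o(1)$. The vector

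$$
(H_0-\mathcal E(1))\phi=[X,\mathbf 1(W<-w/4)]\,\psi
$$

involves only the components of $\psi$ with $|W+w/4|\le1$, so it is exponentially small.

For $K\le w/2$, the vector $\phi$ belongs to the range of $\Theta$, and $H\ge H_0-KN/2\ge H_0-\beta N^2/32$. For large $N$, the variational principle gives

$$
E_1\ge\mathcal E(1)-\frac{\beta N^2}{32}-o(1)\ge E_0+\frac{\beta N^2}{4}.
$$

All the error terms are bounded in terms of $N$, $\rho$ and $A_0$ alone.
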